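\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}
\title[Generic termination up to flops]{Generic termination up to flops of the K\"ahler MMP with scaling for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B+\bbeta)$ be a strongly $\Q$-factorial compact K\"ahler generalized klt pair with rational boundary and arbitrary, possibly transcendental, nef part. We show that for all but countably many $t$, in any $K_X+B+t\bbeta_X$ minimal model program with scaling the Cartier index of $K+B$ stays bounded and all but finitely many steps are $(K+B)$-flops. For a nef class $\beta$ on a manifold, it follows that outside a countable set of parameters the non-nef locus of $K_X+B+t\beta$ is analytic and the negative part is piecewise affine in $t$.
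\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Generalized pairs with transcendental nef part are the natural setting for the K\"ahler minimal model program. Hacon and Xie \cite{HX26} showed that this program can be run with scaling, and that it stops if the generalized boundary is modified big or the adjoint class is not pseudo-effective. Hacon and Wang \cite{HW26} removed the bigness assumption for usual pairs (see also \cite{HL26}) and left the generalized case open. Their argument rests on a bound for the Cartier index of the adjoint class, and a transcendental class has no Cartier index. In this paper we separate the rational part of the adjoint class from the transcendental part by varying the coefficient of the nef part.

\begin{theorem}\label{t-main}
Let $(X,B+\bbeta)$ be a strongly $\Q$-factorial compact K\"ahler generalized klt pair, where $B$ is an effective $\Q$-divisor. There is a countable set $\Sigma\subset\R$, depending only on this pair, with the following property. Let $t>0$ be such that $t\notin\Sigma$ and $(X,B+t\bbeta)$ is generalized klt, and let
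\[X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots\]
be any $K_X+B+t\bbeta_X$ minimal model program with scaling of any K\"ahler class.
\begin{enumerate}
\item There is an integer $R>0$ such that $R(K_{X_i}+B_i)$ is Cartier for all $i$.
\item All but finitely many steps are $(K_{X_i}+B_i)$-flops.
\item If $\bbeta$ descends to $X$, then the Zariski open subset of $X$ along which each of the first $i$ steps is an isomorphism does not depend on $i\gg0$.
\end{enumerate}
\end{theorem}

No rationality or bigness is required of $\bbeta$. If $\bbeta=0$, then $t$ plays no role and no step is a flop, so the statement reduces to \cite[Theorem 1.1]{HW26}. For the divisorial Zariski decomposition of \cite{Bou04} we obtain the following.

\begin{corollary}\label{c-main}
Let $X$ be a compact K\"ahler manifold, $(X,B)$ a klt pair with effective $\Q$-boundary, and $\beta\in H^{1,1}(X,\R)$ a nef class. Suppose that $K_X+B+t\beta$ is pseudo-effective for some $t\geq0$, and let $\tau$ be the least such $t$.
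\begin{enumerate}
\item For all but countably many $t>\tau$, the non-nef locus of $K_X+B+t\beta$ is a closed analytic subset of $X$. For every $t>\tau$ it is contained in a proper closed analytic subset.
\item There is a countable set $\Sigma_0$, closed in $(\tau,\infty)$, such that for every projective modification $r:Y\to X$ with $Y$ smooth, the negative part $N(r^*(K_X+B+t\beta))$ is piecewise affine in $t$ on each compact interval of $(\tau,\infty)\setminus\Sigma_0$. Each piece has the form $N_0+tN_1$, where $N_0$ is a $\Q$-divisor.
\end{enumerate}
\end{corollary}

The non-nef locus of a general pseudo-effective class need not be closed \cite{Les14}. Minimal models and Zariski decompositions of adjoint divisors with a nef part were studied in the projective case in \cite{BH14}.

Theorem \ref{t-main} falls short of both problems raised in \cite{HW26}. It does not prove termination with scaling for generalized pairs, since it says nothing about $t\in\Sigma$ and does not bound the number of flops. Nor does it treat arbitrary sequences of flips; for recent work on that problem see \cite{Has26}, \cite{Lan26} and \cite{OAI26}. We expect the following.

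\begin{conjecture}
In Corollary \ref{c-main} the exceptional sets can be taken to be empty.
\end{conjecture}

\subsection{Sketch of the proof}
We use two results of \cite{HW26}: a descending chain condition for multiplier ideals, and the existence of valuations of bounded log discrepancy that detect the local Cartier index. The latter is based on \cite[Theorem 3.1]{OAI1}. The idea of bounding the index by comparing a countable set of limits with an uncountable set of angles also comes from \cite{HW26} and the work on which it builds.

For a divisorial valuation $v$, let $\sigma_v(s)$ be the minimal multiplicity of $K_X+B+s\bbeta_X$ along $v$. This is a convex function of $s$. We show that only countably many such functions occur, and that every sequence of integer valued valuations $v_j$ of bounded log discrepancy has a subsequence along which $\sigma_{v_j}$ converges to some $\sigma_v$. The set $\Sigma$ consists of the pseudo-effective threshold and the points where one of these functions is not differentiable.

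Each model $X_i$ in the program at $t$ gives an approximate supporting line to $\sigma_v$ at $t$. The value of this line at $s=0$ is
\[A_{X_i,B_i}(v)-A_{X,B}(v),\]
a difference of log discrepancies of \emph{usual} pairs. If $t\notin\Sigma$, approximate supporting lines converge to the tangent line. Along valuations of bounded log discrepancy, these differences can therefore converge only to the countably many numbers $\sigma_v(t)-t\sigma_v'(t)$. This bounds the Cartier index of $K_{X_i}+B_i$ by some $R$, even though the steps need not be $(K+B)$-negative.

Finally, a step which is not $(K+B)$-trivial changes the log discrepancy of some valuation of bounded log discrepancy by at least $1/R$. This cannot happen infinitely often, because the values before and after the step have the same limit.

\medskip
\noindent{\bf AI statement.} This paper was written by an AI system.

\section{Limits of valuations}
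Let $W$ be a compact K\"ahler manifold. We denote by $\V$ the set of valuations $v=c\ord_E$, where $c\in\Z_{\geq0}$ and $E$ is a prime divisor on a smooth projective modification $r:Y\to W$. We write $A_W(v)$ for the log discrepancy with respect to $(W,0)$. For a closed positive current or a quasi-plurisubharmonic function, $\nu_v$ denotes $c$ times the generic Lelong number of its pullback along $E$.

If $\alpha$ is a pseudo-effective class on $W$, we let $\sigma_v(\alpha)$ be $c$ times the coefficient of $E$ in $N(r^*\alpha)$. By \cite[Section 3]{Bou04}, the function $\sigma_v$ is finite, homogeneous, subadditive and lower semicontinuous on the pseudo-effective cone, and it vanishes on nef classes. Moreover $\sigma_v(\alpha)\leq\nu_v(T)$ for each closed positive current $T\in\alpha$, with equality if $\alpha$ is big and $T$ has minimal singularities. In particular, if $\gamma$ is nef, then $\sigma_v(\alpha+\lambda\gamma)$ increases to $\sigma_v(\alpha)$ as $\lambda$ decreases to $0$.

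\begin{theorem}[{\cite[Proposition 2.3]{HW26}}]\label{t-dcc}
Let $\kappa$ be a K\"ahler form on $W$, and $u_1\geq u_2\geq\cdots$ quasi-plurisubharmonic functions with $dd^cu_m\geq-C\kappa$ for a fixed $C$. For each $k>0$ the multiplier ideals $\mathcal J(ku_m)$ are independent of $m\gg0$.
\end{theorem}

The next lemma is proved in the same way as \cite[Proposition 3.1]{HW26}.

\begin{lemma}\label{l-approx}
Let $\alpha$ be a pseudo-effective class on $W$ and $k$ a positive integer. There is a nonzero coherent ideal $\fa$ with the following property. For every nef class $\gamma$ there is $\delta>0$ such that
\[\frac{v(\fa)}k\leq\sigma_v(\alpha+\lambda\gamma)\leq\frac{v(\fa)+A_W(v)}k\qquad\text{for all }v\in\V\text{ and }0\leq\lambda\leq\delta.\]
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\kappa$ and a smooth form $\theta\in\alpha$. Let $u_m$ be the largest non-positive $(\theta+\kappa/m)$-plurisubharmonic function. The $u_m$ decrease and satisfy $dd^cu_m\geq-\theta-\kappa$. By Theorem \ref{t-dcc} there are $\fa$ and $m_0$ with $\mathcal J(ku_m)=\fa$ for $m\geq m_0$.

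Since $\alpha+[\kappa]/m$ is big, $\nu_v(u_m)=\sigma_v(\alpha+[\kappa]/m)$. The valuative estimates for multiplier ideals \cite[Section 5]{BFJ08} give
\[v(\fa)\leq k\,\sigma_v(\alpha+[\kappa]/m)\leq v(\fa)+A_W(v)\qquad(m\geq m_0).\]
Letting $m\to\infty$, we see that the upper bound also holds for $k\sigma_v(\alpha)$. Choose $\delta$ so that $[\kappa]/m_0-\delta\gamma$ is K\"ahler. For $0\leq\lambda\leq\delta$ we then have
\[\sigma_v(\alpha+[\kappa]/m_0)\leq\sigma_v(\alpha+\lambda\gamma)\leq\sigma_v(\alpha),\]
and the lemma follows.
\end{proof}

We also need a variant of \cite[Proposition 3.2]{HW26} which allows any countable family of ideals and identifies the limit with a valuation.

\begin{lemma}\label{l-compact}
Let $\fa_1,\fa_2,\ldots$ be nonzero coherent ideals on $W$. There is a countable subset $\V_0\subset\V$ with the following property. If $v_j\in\V$ and $\sup_jA_W(v_j)<\infty$, then after passing to a subsequence there is $v\in\V_0$ such that, for each $k$, we have $v_j(\fa_k)=v(\fa_k)$ for $j\gg0$.
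\end{lemma}

\begin{proof}
Choose smooth projective modifications $\cdots\to W_2\to W_1\to W_0=W$ such that
\begin{enumerate}
\item[(a)] $\fa_m\cdot\OO_{W_m}$ is invertible, and
\item[(b)] any two distinct prime divisors of $W_{m-1}$ along which $\fa_1\cdots\fa_m$ vanishes have disjoint strict transforms on $W_m$.
\end{enumerate}
For (b) it suffices to principalize the sum of the ideals of each of these finitely many pairs of divisors. Let $\mathcal Q_m$ be the countable set of prime divisors of $W_m$ along which some $\fa_k$ vanishes. Let $\V_0$ consist of the trivial valuation and the positive integer multiples of $\ord_Q$ for $Q\in\bigcup_m\mathcal Q_m$.

For fixed $m$ and $Q\in\mathcal Q_m$, the non-negative integers
\[A_{W_m}(v_j)\leq A_W(v_j),\qquad v_j(Q)\leq A_{W_m}(v_j)/\operatorname{lct}(W_m;Q)\]
are bounded in $j$. Passing to a diagonal subsequence, we may assume that each of these countably many sequences is eventually constant, with values $a_m$ and $c_Q$ respectively. The $a_m$ are non-increasing, so $a_m=a_M$ for some $M$ and all $m\geq M$.

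Fix $m\geq M$. For $j\gg0$ we have $v_j(K_{W_m/W_M})=a_M-a_m=0$. Every prime divisor of $W_m$ which is exceptional over $W_M$ has positive coefficient in $K_{W_m/W_M}$, so $v_j$ vanishes on it. Hence $v_j(Q)=v_j(\widetilde Q)$ for $Q\in\mathcal Q_M$, where $\widetilde Q$ is the strict transform on $W_m$. Taking $m\geq k$ and using (a), we obtain
\[v_j(\fa_k)=\sum_{Q\in\mathcal Q_M}c_Q\ord_Q(\fa_k)\qquad(j\gg0).\]
If $Q\neq Q'$ belong to $\mathcal Q_M$, then by (b) their strict transforms on $W_m$ are disjoint for $m\gg0$, so they cannot both contain the centre of $v_j$. Thus at most one $Q\in\mathcal Q_M$ has $c_Q\neq0$. We take $v=c_Q\ord_Q$ for this $Q$, or the trivial valuation if there is none.
\end{proof}

\section{Discrepancy bounds}
Let $(X,B+\bbeta)$ be as in Theorem \ref{t-main}. Fix a projective log resolution $p:W\to X$ on which $\bbeta$ descends to a nef class $\bbeta_W$. Since $K_X+B$ is $\Q$-Cartier, we have $\bbeta_X\in H^{1,1}_{\rm BC}(X)$. By the negativity lemma, $p^*\bbeta_X-\bbeta_W$ is the class of an effective exceptional divisor. In particular $p^*\bbeta_X$ is pseudo-effective. Put
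\[D_s=[K_X+B]+s\bbeta_X,\]
\[\tau=\inf\{s\geq0:D_s\text{ is pseudo-effective}\},\qquad T=\sup\{s:(X,B+s\bbeta)\text{ is generalized klt}\},\]
and let $I=(\tau,T)$. This interval may be empty, and $\tau$ and $T$ may be infinite.

Given a K\"ahler class $\omega$ on $X$, we write, for $v\in\V$, $s\in I$ and $\lambda\geq0$,
\[\sigma_v(s,\lambda)=\sigma_v(p^*(D_s+\lambda\omega)),\qquad\sigma_v(s)=\sigma_v(s,0).\]
These functions are convex, and $\sigma_v(s)$ does not depend on $\omega$.

\subsection{The exceptional set}
For $s\in I\cap\Q$ and $k\geq1$, let $\fa_{s,k}$ be the ideal given by Lemma \ref{l-approx} for $p^*D_s$ and $k$. For $v_j,v\in\V$ we write $v_j\to v$ if $\sup_jA_W(v_j)<\infty$ and, for each $(s,k)$, we have $v_j(\fa_{s,k})=v(\fa_{s,k})$ for $j\gg0$. By Lemma \ref{l-compact} there is a countable set $\V_0$ such that every sequence with bounded $A_W$ has a subsequence converging to an element of $\V_0$.

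\begin{proposition}\label{p-functions}
If $v_j\to v$, $\mu_j\geq0$ and $\mu_j\to0$, then $\sigma_{v_j}(s,\mu_j)\to\sigma_v(s)$ locally uniformly in $s\in I$. Moreover, as $v$ ranges over $\V$, only countably many functions $\sigma_v:I\to\R$ occur.
\end{proposition}

\begin{proof}
Let $C$ bound $A_W(v)$ and all $A_W(v_j)$. Fix $s\in I\cap\Q$ and $k\geq1$. By Lemma \ref{l-approx} with $\gamma=p^*\omega$, for $j\gg0$ both $\sigma_{v_j}(s,\mu_j)$ and $\sigma_v(s)$ lie in
\[\left[\frac{v(\fa_{s,k})}k,\ \frac{v(\fa_{s,k})+C}k\right].\]
As $k$ is arbitrary, we have convergence on $I\cap\Q$. Finite convex functions on an open interval which converge on a dense subset converge locally uniformly \cite[Theorem 10.8]{Roc70}, and the limit is $\sigma_v$ by continuity.

For the last assertion, the constant sequence with value $w\in\V$ converges to some $v\in\V_0$, and so $\sigma_w=\sigma_v$.
\end{proof}

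Let $\Sigma$ consist of $\tau$, if it is finite, and of all $t\in I$ at which some $\sigma_v$ is not differentiable. A convex function of one variable is differentiable outside a countable set. Hence $\Sigma$ is countable by Proposition \ref{p-functions}, and it does not depend on $\omega$. For $t\in I\setminus\Sigma$ we set
\[e_v(t)=\sigma_v(t)-t\sigma_v'(t),\qquad\mathcal E_t=\{e_v(t):v\in\V\}.\]
Thus $e_v(t)$ is the value at $0$ of the tangent line to $\sigma_v$ at $t$. The set $\mathcal E_t$ is countable.

\subsection{Models}\label{ss-models}
Let $0<t<T$, and choose $\lambda_0>0$ such that $D_t+\lambda_0\omega$ is nef. By \cite{HX26} we may run a $D_t$ minimal model program with scaling of $\omega$. We get strongly $\Q$-factorial compact K\"ahler spaces $X_i$, maps $\phi_i:X\dashrightarrow X_i$, and numbers $\lambda_0\geq\lambda_1\geq\cdots$. Denote transforms on $X_i$ by a subscript $i$. Then $D_{t,i}+\lambda\omega_i$ is nef for $\lambda_{i+1}\leq\lambda\leq\lambda_i$. The contraction $f_i:X_i\to Z_i$ defining the next step is $D_{t,i}$-negative and $(D_{t,i}+\lambda_{i+1}\omega_i)$-trivial. If the program ends with a minimal model $X_N$, we put $\lambda_{N+1}=0$.

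We use the following facts from \cite[Theorems 1.5 and 5.16, Lemma 2.39, Proposition 4.2]{HX26}; see also \cite[Subsection 1.1 and Section 3]{HW26}.
\begin{itemize}
\item The program terminates if $D_t$ is not pseudo-effective.
\item If it is infinite, then $\lambda_i\to0$. Otherwise, for small $\delta>0$, it would be an infinite program with scaling for $(X,B+t\bbeta+\delta\overline\omega)$, whose generalized boundary is big.
\item Only finitely many steps are divisorial.
\item A class which is trivial on the ray contracted by $f_i$ is pulled back from $Z_i$.
\end{itemize}
Let $\Delta_i(v)$ be the change in the log discrepancy of $v$ from $(X_i,B_i+t\bbeta)$ to $(X_{i+1},B_{i+1}+t\bbeta)$. By the negativity lemma $\Delta_i(v)\geq0$, with strict inequality exactly when the centre of $v$ on $X_i$ lies in $\Exc(f_i)$; compare \cite[Lemma 3.38]{KM98}.

For $t\in I$ and $\mu>0$, we call $X'$ a \emph{model for $(t,\mu)$} if $X'=X_i$ in such a program and $\lambda_{i+1}\leq\mu\leq\lambda_i$. Each program at $t\in I$ contains a model for $(t,\mu)$ for every small $\mu>0$.

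Let $X'$ be a model for $(t,\mu)$, and denote transforms on $X'$ by a prime. Since $K_{X'}+B'$ is $\Q$-Cartier and $t>0$, we have $\bbeta_{X'}\in H^{1,1}_{\rm BC}(X')$. Take a common projective resolution $r:Y\to W$, $q:Y\to X'$. By the negativity lemma,
\[q^*\bbeta_{X'}=r^*\bbeta_W+[G],\qquad q^*\omega'=r^*p^*\omega+[H],\]
with $G$ and $H$ effective and $q$-exceptional. Put $b_{X'}(v)=v(G)$ and $h_{X'}(v)=v(H)$. These numbers are non-negative and independent of $Y$. Define $b_X$ in the same way, and set
\[E_{X'}(v)=A_{X',B'}(v)-A_{X,B}(v),\qquad c_{X'}(v)=b_X(v)-b_{X'}(v).\]
Here $A_{X,B}$ and $A_{X',B'}$ are log discrepancies of usual pairs. For all real $s,\lambda$ we have
\begin{equation}\label{e-F}
\begin{gathered}
r^*p^*(D_s+\lambda\omega)=q^*(D'_s+\lambda\omega')+[F_{s,\lambda}],\\
v(F_{s,\lambda})=E_{X'}(v)+s\,c_{X'}(v)-\lambda\,h_{X'}(v).
\end{gathered}
\end{equation}
The divisor $F_{s,\lambda}$ is $q$-exceptional, because $X\dashrightarrow X'$ extracts no divisor. It need not be effective for $s\neq t$. For $s=t$ and $X'=X_i$, adding up the steps gives
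\begin{equation}\label{e-sum}
v(F_{t,\lambda})=\sum_{l<i}\Bigl(1-\frac\lambda{\lambda_{l+1}}\Bigr)\Delta_l(v).
\end{equation}
In particular $F_{t,\mu}\geq0$.

Fix $t_1\in(0,T)$. The log discrepancy of $(X,B+t_1\bbeta)$ is $A_{X,B}(v)-t_1b_X(v)=A_W(v)-v(B_W)$, where $B_W$ has simple normal crossing support and coefficients less than $1$. It is therefore at least $\epsilon A_W(v)$ for some $\epsilon=\epsilon(t_1)>0$. Since $F_{t,\mu}\geq0$, every model for $(t,\mu)$ with $t\leq t_1$ satisfies
\begin{equation}\label{e-lower}
A_{X',B'}(v)\geq A_{X',B'}(v)-t\,b_{X'}(v)-\mu\,h_{X'}(v)\geq A_{X,B}(v)-t\,b_X(v)\geq\epsilon A_W(v).
\end{equation}
In particular $(X',B')$ is klt.

\subsection{Supporting lines}
\begin{lemma}\label{l-support}
Let $X'$ be a model for $(t,\mu)$. For all $v\in\V$, $s\in I$ and $\lambda\geq0$,
\[\sigma_v(s,\lambda)\geq E_{X'}(v)+s\,c_{X'}(v)-\lambda\,h_{X'}(v),\]
with equality at $(s,\lambda)=(t,\mu)$.
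\end{lemma}

\begin{proof}
We may assume that $v$ is the order along a prime divisor of $Y$. For the inequality we may also assume that $\lambda>0$, as the case $\lambda=0$ follows by taking the limit. Then $r^*p^*(D_s+\lambda\omega)$ is big. Let $S$ be a positive current with minimal singularities in this class, and let $\theta$ be a smooth form with local potentials representing $D'_s+\lambda\omega'$. By \eqref{e-F},
\[S-[F_{s,\lambda}]=q^*\theta+dd^c\varphi\]
for some $\varphi\in L^1(Y)$.

Off $\Exc(q)$ the left side is positive. Hence $\varphi$ defines a $\theta$-plurisubharmonic function on the complement of an analytic subset of codimension at least two in the normal space $X'$. By \cite{GR56} this function extends to a $\theta$-plurisubharmonic function on $X'$. The pullback of the extension equals $\varphi$ almost everywhere, so $S-[F_{s,\lambda}]\geq0$ on all of $Y$. Thus $\sigma_v(s,\lambda)=\nu_v(S)\geq v(F_{s,\lambda})$.

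At $(t,\mu)$, formula \eqref{e-F} writes the class as the sum of a nef class and the effective divisor $F_{t,\mu}$. Subadditivity gives $\sigma_v(t,\mu)\leq v(F_{t,\mu})$.
\end{proof}

\begin{proposition}\label{p-limit}
Let $t\in I\setminus\Sigma$, and let $X'_j$ be a model for $(t_j,\mu_j)$, where $(t_j,\mu_j)\to(t,0)$. If $v_j\to v$, then
\[\lim_{j\to\infty}E_{X'_j}(v_j)=e_v(t).\]
In particular the limit does not depend on the choice of the models.
\end{proposition}

\begin{proof}
Write $E_j,c_j,h_j$ for the values of $E_{X'_j},c_{X'_j},h_{X'_j}$ at $v_j$, and put $g_j(s)=\sigma_{v_j}(s,\mu_j)$. By Lemma \ref{l-support},
\begin{equation}\label{e-E}
E_j=g_j(t_j)-t_jc_j+\mu_jh_j.
\end{equation}
By Proposition \ref{p-functions}, both $g_j$ and $\sigma_{v_j}(\,\cdot\,,\mu_j/2)$ converge to $\sigma_v$ locally uniformly. In particular $g_j(t_j)\to\sigma_v(t)$.

Lemma \ref{l-support} at $(t_j,\mu_j/2)$ gives
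\[0\leq\tfrac12\mu_jh_j\leq\sigma_{v_j}(t_j,\mu_j/2)-g_j(t_j).\]
The right side tends to $0$, so $\mu_jh_j\to0$.

For small $\eta>0$ and $j\gg0$, the same lemma at $(t_j\pm\eta,\mu_j)$ gives
\[\frac{g_j(t_j)-g_j(t_j-\eta)}\eta\leq c_j\leq\frac{g_j(t_j+\eta)-g_j(t_j)}\eta.\]
Let $j\to\infty$ and then $\eta\to0$. Since $\sigma_v$ is differentiable at $t$, we get $c_j\to\sigma_v'(t)$. The proposition now follows from \eqref{e-E}.
\end{proof}

\section{Cartier index bounds}
The following statement collects \cite[Proposition 4.3, Lemma 5.1, Subsections 5.1 and 5.2]{HW26}. It is deduced there from \cite[Theorem 3.1]{OAI1}.

\begin{theorem}\label{t-val}
Fix integers $n\geq2$ and $d\geq1$. Let $(V_j,C_j)$ be a sequence of strongly $\Q$-factorial compact K\"ahler klt pairs of dimension $n$ with $dC_j$ integral. Let $x_j\in V_j$, let $r_j$ be the Cartier index of $d(K_{V_j}+C_j)$ at $x_j$, and let $k_j\in\Z$. After passing to a subsequence, there are $C>0$, an integer $\ell>0$, and valuations $v_j$ centred at $x_j$, each a positive integer multiple of the order along a prime divisor on a projective modification of $V_j$, such that
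\[A_{V_j,C_j}(v_j)\leq C\qquad\text{and}\qquad d\,A_{V_j,C_j}(v_j)\equiv\ell\,\frac{k_j}{r_j}\pmod\Z.\]
\end{theorem}

\begin{proposition}\label{p-index}
Let $t\in I\setminus\Sigma$. There are $\delta>0$ and an integer $R>0$ such that $R(K_{X'}+B')$ is Cartier whenever $X'$ is a model for some $(s,\mu)$ with $|s-t|<\delta$ and $\mu<\delta$.
\end{proposition}

\begin{proof}
We may assume that $\dim X\geq2$. Fix $d>0$ such that $dB$ is integral and $d(K_X+B)$ is Cartier. If the proposition fails, there are models $X'_j$ for $(t_j,\mu_j)\to(t,0)$ and points $x_j\in X'_j$ at which the Cartier index $r_j$ of $d(K_{X'_j}+B'_j)$ tends to infinity.

Since $\mathcal E_t$ is countable, we can choose $\alpha\in(0,1)$ outside the $\Q$-linear span of $\{1\}\cup\mathcal E_t$. Apply Theorem \ref{t-val} with $k_j=\lfloor r_j\alpha\rfloor$. By \eqref{e-lower}, the resulting valuations $v_j\in\V$ have bounded $A_W$. Passing to a subsequence, we may assume that $v_j\to v$. As $dA_{X,B}(v_j)\in\Z$, we have
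\[dE_{X'_j}(v_j)\equiv\ell\,\frac{k_j}{r_j}\pmod\Z.\]
Taking the limit in $\R/\Z$ and using Proposition \ref{p-limit}, we find that $d\,e_v(t)-\ell\alpha\in\Z$. This contradicts the choice of $\alpha$.
\end{proof}

\section{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{t-main}]
We may assume that the program is infinite. Then $D_t$ is pseudo-effective, and $t\neq\tau$, so $t\in I\setminus\Sigma$. Each $X_i$ is a model for $(t,\lambda_i)$, and $\lambda_i\to0$. Proposition \ref{p-index} applies to all but finitely many $X_i$. Enlarging $R$ to account for the others proves (1).

For $i\gg0$ the step $X_i\dashrightarrow X_{i+1}$ is small. Let $\rho_i$ be the real number such that $[K_{X_i}+B_i]-\rho_iD_{t,i}$ is trivial on the contracted ray. This class and its transform on $X_{i+1}$ are pullbacks of the same class on $Z_i$. Therefore
\begin{equation}\label{e-step}
A_{X_{i+1},B_{i+1}}(v)-A_{X_i,B_i}(v)=\rho_i\Delta_i(v)\qquad\text{for all }v\in\V.
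\end{equation}

Suppose that $\rho_i\neq0$ for infinitely many $i$, and restrict to these indices. Choose $x_i\in\Exc(f_i)$. By Theorem \ref{t-val} with $k_i=0$, along a subsequence there are $v_i\in\V$ centred at $x_i$ with $A_{X_i,B_i}(v_i)$ bounded. By \eqref{e-lower} we may assume that $v_i\to v$. Since $\Delta_i(v_i)>0$, part (1) and \eqref{e-step} give
\[|E_{X_{i+1}}(v_i)-E_{X_i}(v_i)|\geq1/R.\]
On the other hand, Proposition \ref{p-limit}, applied to the models $X_i$ and to the models $X_{i+1}$, shows that both terms tend to $e_v(t)$. This contradiction shows that $\rho_i=0$ for $i\gg0$, which is (2).

Assume now that $\bbeta$ descends to $X$. The open sets in (3) are
\[U_0=X,\qquad U_{i+1}=\{x\in U_i:\phi_i(x)\notin\Exc(f_i)\}.\]
They are Zariski open, because the $\phi_i$ are bimeromorphic maps of compact spaces. Over $\phi_i(U_i)$ the divisor $G$ defining $b_{X_i}$ is exceptional and relatively numerically trivial, hence zero. So $b_{X_i}(v)=0$ whenever $v$ is centred at a point of $\phi_i(U_i)$.

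If $\rho_i=0$, then \eqref{e-step} gives
\[\Delta_i(v)=t\bigl(b_{X_i}(v)-b_{X_{i+1}}(v)\bigr)\leq t\,b_{X_i}(v).\]
Hence $b_{X_i}(v)>0$ whenever $v$ is centred at a point of $\Exc(f_i)$. It follows that $\Exc(f_i)$ is disjoint from $\phi_i(U_i)$. Thus $U_{i+1}=U_i$ for $i\gg0$, which is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
Let $\bbeta=\overline\beta$. Then $T=\infty$ and $I=(\tau,\infty)$. Fix a K\"ahler class $\omega$.

(1) The non-nef locus of $D_t$ is the set of points $x$ with $\sigma_{\ord_x}(t)>0$. Let $t\in I\setminus\Sigma$ and run a program with scaling at $t$. By Theorem \ref{t-main}(3), the set $U=\bigcap_iU_i$ is nonempty and Zariski open.

If $x\in U$, then $\Delta_i(\ord_x)=0$ for all $i$. By \eqref{e-sum} and the equality in Lemma \ref{l-support}, $\sigma_{\ord_x}(t,\mu)=0$ for all small $\mu>0$. Hence $\sigma_{\ord_x}(t)=0$. If instead $x\in U_i\setminus U_{i+1}$, then Lemma \ref{l-support} for $X_{i+1}$ at $(t,0)$ and \eqref{e-sum} give
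\[\sigma_{\ord_x}(t)\geq\Delta_i(\ord_x)>0.\]
So the non-nef locus is exactly $X\setminus U$.

For arbitrary $t>\tau$, choose $t'\in(\tau,t)\setminus\Sigma$. Since $\beta$ is nef, the non-nef locus of $D_t$ is contained in that of $D_{t'}$, which is a proper closed analytic subset.

(2) Let $\Sigma_0$ be the set of $t\in I$ for which the conclusion of Proposition \ref{p-index} fails. It is closed in $I$ and contained in $\Sigma$, hence countable. Let $J\subset I\setminus\Sigma_0$ be a compact interval of positive length. By compactness there are $R$ and $\delta$ such that $R(K_X+B)$ is Cartier and $R(K_{X'}+B')$ is Cartier on every model for $(s,\mu)$ with $s\in J$ and $\mu<\delta$.

Fix $v\in\V$. Proposition \ref{p-limit} for the constant sequence $v_j=v$ gives
\[e_v(s)\in\tfrac1R\Z\qquad\text{for all }s\in J\setminus\Sigma.\]
The convex function $\sigma_v$ is Lipschitz near $J$, so $e_v$ is bounded on $J\setminus\Sigma$ and takes only finitely many values there.

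Suppose that $s_1<s_2$ lie in $J\setminus\Sigma$ and $e_v(s_1)=e_v(s_2)$. Let $L_1,L_2$ be the tangent lines at these points. Then $L_2-L_1$ vanishes at $0$, is non-positive at $s_1>0$, and is non-negative at $s_2$. Hence $L_1=L_2$. So only finitely many tangent lines occur at points of the dense set $J\setminus\Sigma$, and by continuity $\sigma_v|_J$ is their maximum. Each has constant term in $\frac1R\Z$.

Finally, since $\beta$ is nef, for $t\in J$ the support of $N(r^*D_t)$ lies in that of $N(r^*D_{\min J})$. Applying the above to its finitely many components proves (2).
\end{proof}

\end{document}
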